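\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dist}{\operatorname{dist}}

\title{Polynomial processes of odd order\\ and the geometry of their state spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

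\begin{abstract}
Cuchiero, Keller-Ressel and Teichmann proved that, for even $m\ge2$, a Markov process is $m$-polynomial if and only if its extended generator preserves the polynomials of each degree up to $m$. For odd $m$ they needed an additional bound on the jumps. We determine, for every $m\geq2$, all closed state spaces on which the generator condition alone suffices: they are those on which $\|x\|^m$ is bounded above by a polynomial of degree at most $m$. On all other state spaces the missing condition is exactly the finiteness of the $m$-th absolute moment. On convex state spaces we identify the polynomials for which the moment formula holds regardless, and we show by an example that for other polynomials the formula can be false although both sides are finite. Finally, on $\R^n$ and for even $m$, it is enough that the generator preserves the polynomials of degree at most $m$; the lower degrees are then preserved automatically.
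\end{abstract}

\section{Introduction}

The moments of many models in mathematical finance are computed by the same recipe. One applies the extended generator $\G$ of a Markov process $X$ to the space $\Pol_m$ of polynomials of degree at most $m$ on the state space $S\subseteq\R^n$. If degrees are not raised, this gives a matrix $A$, and one concludes that
\begin{equation}\label{eq:formula}
\E_x[f(X_t)]=(e^{tA}f)(x),\qquad f\in\Pol_m .
\end{equation}
Since the extended generator only provides local martingales, the last step needs a justification. It was given by Cuchiero, Keller-Ressel and Teichmann \cite{ckt}, who called the resulting processes $m$-polynomial. Their results fall into three cases.
\begin{enumerate}
\item For even $m\ge2$ the condition on the generator is necessary and sufficient \cite[Theorem 2.10]{ckt}.
\item For odd $m\ge3$ it is sufficient under an additional bound on the $m$-th absolute moment of the jump kernel \cite[Theorem 2.15]{ckt}.
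\item For $m=1$ it is not sufficient, because of strict local martingales \cite[Remark 2.11]{ckt}.
\end{enumerate}
Formula \eqref{eq:formula} has since been extended beyond Markov processes by Filipovi\'c and Larsson \cite[Theorem 2.5]{fl}, who assume jump moments of all orders, and to time-inhomogeneous processes in \cite{as}, where the martingale property is again deduced for even $m$. In the recent paper \cite{akp}, finiteness of the moments is made part of the definition. As far as we know, it has not been decided whether the second case needs an additional hypothesis at all.

We show that the answer depends on the state space, and we find the dependence exactly. Let $S_\infty$ be the set of directions in which $S$ extends to infinity. Our main result, Theorem~\ref{th:main}, states that for any $m\ge2$ the generator condition characterizes the $m$-polynomial processes on $S$ if and only if
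\[
0\notin\operatorname{conv}\{u^{\otimes m}\,|\,u\in S_\infty\}.
\]
For even $m$ this is always true, and one recovers the first case. For odd $m$ it is true on $\R^n_+$ and on the cone of positive semidefinite matrices, and false on $\R^n$. Three further results complete the picture.
\begin{itemize}
\item On every state space, a process satisfying the generator condition with $m\geq 2$ is $m$-polynomial if and only if its $m$-th absolute moments are finite (Theorem~\ref{th:moments}).
\item On a convex state space and for odd $m\geq3$, formula \eqref{eq:formula} holds for a given $f$ and all such processes if and only if the degree $m$ part of $f$ vanishes on the directions of the lines contained in $S$ (Theorem~\ref{th:convex}).
\item On $\R^n$ and for even $m\geq 2$, the single inclusion $\G(\Pol_m)\subseteq\Pol_m$ characterizes the $m$-polynomial processes (Theorem~\ref{th:top}).
\end{itemize}

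As an illustration, take a stochastic volatility model with jumps, consisting of a log-price $Z$ and a variance $V$ with values in $\R\times\R_+$, whose generator preserves the degrees up to three. Then the expectations of $V_t^3$, $Z_tV_t^2$ and $Z_t^2V_t$ are always finite and given by \eqref{eq:formula}. The expectation of $Z_t^3$ need not exist. One might hope that \eqref{eq:formula} is at least correct whenever its left-hand side exists. This is true for $m\ge2$ in dimension one, but false in the plane for every odd $m\geq3$ (Example~\ref{ex:wrong}).

Section~\ref{sec:pol} contains the characterization theorems. Section~\ref{sec:ex} gives examples showing that they are sharp and treats $m=1$ on convex state spaces. Section~\ref{sec:app} draws consequences for financial models.

\section{Polynomial Processes}\label{sec:pol}

We use the framework of \cite{ckt}. The state space is a nonempty closed set $S\subseteq\R^n$, to which an absorbing cemetery $\Delta$ is added. Every function on $S$ is extended by $f(\Delta)=0$. The process $X$ is a right-continuous time-homogeneous Markov process relative to a right-continuous filtration $(\F_t)$, with laws $\PP_x$ under which $X_0=x$, and semigroup $P_tf(x)=\E_x[f(X_t)]$. Local martingales are c\`adl\`ag.

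We write $\Pol_k$ for the restrictions to $S$ of the polynomials of degree at most $k$, $f_0$ for the constant $1$ on $S$, and $f_1,\dots,f_n$ for the coordinates. We set
\[
Y_t=(f_1(X_t),\dots,f_n(X_t)),\qquad w(x)=(1+\|x\|^2)^{1/2}\quad(x\in S).
\]
For a space $V$ of functions with a fixed basis $e_1,\dots,e_D$ let $|x|_V=\sum_i|e_i(x)|$. Note that $|\cdot|_{\Pol_k}$ and $w^k$ are bounded by multiples of each other. The letter $C$ denotes finite constants that may change from line to line.

\subsection{Definitions and a characterization by moments}

\begin{definition}[\cite{ckt}]
The process $X$ is \emph{$m$-polynomial} if, for all $k\le m$ and $f\in\Pol_k$, the variables $f(X_t)$ are integrable under every $\PP_x$, $P_tf\in\Pol_k$ for all $t\geq0$, and $t\mapsto P_tf(x)$ is continuous at $0$ for every $x\in S$.
\end{definition}

We call a linear subspace $V\subseteq\Pol_m$ \emph{invariant} if for each $f\in V$ there is $\G f\in V$ such that
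\[
M^f_t=f(X_t)-f(x)-\int_0^t\G f(X_s)\,ds
\]
is a $\PP_x$-local martingale for every $x\in S$. The polynomial $\G f$ is unique, because continuous local martingales of finite variation are constant and $X$ is right-continuous at $0$. Hence $\G$ is linear on $V$. We denote this linear map by $A$.

\begin{condition}\label{cond}
The spaces $\Pol_0,\Pol_1,\dots,\Pol_m$ are invariant.
\end{condition}

This is \cite[Condition 2.9]{ckt}. By \cite[Theorem 2.7]{ckt}, every $m$-polynomial process satisfies it, together with \eqref{eq:formula}. Conversely, Condition~\ref{cond} and \eqref{eq:formula} clearly make $X$ $m$-polynomial.

In the next two lemmas $x\in S$ and $T>0$ are fixed, and $\tau$ ranges over the stopping times bounded by $T$.

\begin{lemma}\label{lem:inv}
Let $V$ be invariant, with basis $e_1,\dots,e_D$.
\begin{itemize}
\item[(i)] For $f\in V$, the process $N^f_t=(e^{(T-t)A}f)(X_t)$ is a local martingale on $[0,T]$. On this interval, $|X_t|_V$ and $\sum_i|N^{e_i}_t|$ are bounded by constant multiples of each other.
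\item[(ii)] If some $p\in V$ satisfies $|\cdot|_V\le Cp$ with $C>0$, then $\E_x[p(X_\tau)]\le e^{\kappa T}p(x)$, where $\kappa$ does not depend on $x$, $T$ or $\tau$.
\item[(iii)] If the family $(|X_\tau|_V)_\tau$ is uniformly integrable under $\PP_x$, then $N^f$ and $M^f$ are martingales on $[0,T]$ for all $f\in V$. In particular $P_Tf(x)=(e^{TA}f)(x)$, and
\begin{equation}\label{eq:reverse}
|X_\tau|_V\le C\,\E_x\big[\,|X_T|_V\,\big|\,\F_\tau\big].
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Put $H=(e_1,\dots,e_D)^\top$ and $M=(M^{e_1},\dots,M^{e_D})^\top$, and write $\G H=GH$ with a matrix $G$. By the product rule, the vector $(N^{e_i}_t)_i=e^{(T-t)G}H(X_t)$ has differential $e^{(T-t)G}dM_t$. The matrices $e^{\pm sG}$, $0\le s\le T$, are bounded, and (i) follows.

In (ii) we have $Ap\le\kappa p$ for some $\kappa\ge0$. So $e^{-\kappa t}p(X_t)$ is a nonnegative local supermartingale, hence a supermartingale, and optional stopping applies.

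In (iii) the local martingales $N^f$ and $M^f$ are of class (D) on $[0,T]$. Thus $N^{e_i}_\tau=\E_x[e_i(X_T)\,|\,\F_\tau]$, and (i) gives \eqref{eq:reverse}.
\end{proof}

\begin{lemma}\label{lem:doob}
Let $1\le k<m$. Suppose that $\Pol_k$ is invariant and that $(w(X_\tau)^k)_\tau$ is uniformly integrable under $\PP_x$. Then
\[
\E_x\Big[\sup_{t\le T}w(X_t)^m\Big]\le C\,\E_x[w(X_T)^m].
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:inv} to $V=\Pol_k$. The $N^{e_i}$ are martingales with $|N^{e_i}_T|\le Cw(X_T)^k$, and $w(X_t)^k\le C\sum_i|N_t^{e_i}|$. Now use Doob's inequality with exponent $m/k>1$.
\end{proof}

This gives a characterization that holds on every state space and for either parity of $m$.

\begin{theorem}\label{th:moments}
Let $m\ge2$ and let $X$ satisfy Condition~\ref{cond}. For $x\in S$ and $T>0$ the following are equivalent:
\begin{itemize}
\item[(i)] $\E_x[w(X_T)^m]<\infty$;
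\item[(ii)] $\E_x[\sup_{t\le T}w(X_t)^m]<\infty$;
\item[(iii)] $J:=\E_x\big[\sum_{t\le T}\|Y_t-Y_{t-}\|^m\big]<\infty$;
\item[(iv)] $M^f$ is a $\PP_x$-martingale on $[0,T]$ for every $f\in\Pol_m$.
\end{itemize}
They imply \eqref{eq:formula} at $x$ for all $t\le T$. Consequently, a Markov process is $m$-polynomial if and only if it satisfies Condition~\ref{cond} and one of (i)--(iv) for all $x$ and $T$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:inv}(ii) with $V=\Pol_2$ and $p=w^2$, the family $(w(X_\tau))_\tau$ is bounded in $L^2$. Lemma~\ref{lem:doob} with $k=1$ therefore gives (i) $\Rightarrow$ (ii). Lemma~\ref{lem:inv}(iii) shows that (ii) implies (iv) and \eqref{eq:formula}. For (iv) $\Rightarrow$ (i) we use the notation of the proof of Lemma~\ref{lem:inv} with $V=\Pol_m$. Variation of constants gives
\[
H(X_T)=e^{TG}H(x)+M_T+\int_0^TGe^{(T-s)G}M_s\,ds,
\]
and this is integrable since $\E_x\|M_s\|\le\E_x\|M_T\|<\infty$.

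Next, $Y_i=x_i+\int_0^\cdot Af_i(X_s)\,ds+M^{f_i}$ with $|Af_i|\le Cw$. Under (ii) the supremum of $|M^{f_i}|$ over $[0,T]$ is therefore in $L^m$. Since $m\geq2$, the sum of the $m$-th absolute powers of the jumps of $M^{f_i}$ is at most $[M^{f_i}]_T^{m/2}$. The Burkholder--Davis--Gundy inequality yields (iii).

Finally assume (iii). Expanding $Y_i^2$ shows that $[M^{f_i}]$ has compensator $\int_0^\cdot a_i(X_s)\,ds$, where $a_i=A(f_i^2)-2f_iAf_i\in\Pol_2$. The $C^2$ function $\varphi=\|\cdot\|^m$ satisfies
\[
\varphi(y+\xi)-\varphi(y)-\nabla\varphi(y)\cdot\xi\le C\big(\|y\|^{m-2}\|\xi\|^2+\|\xi\|^m\big).
\]
Apply It\^o's formula and compensate the integrals $\int\|Y_-\|^{m-2}d[M^{f_i}]$. This gives a local martingale $\widetilde M$, starting at $0$, with
\[
\varphi(Y_t)\le\varphi(x)+\widetilde M_t+C\int_0^t(1+\varphi(Y_s))\,ds+C\sum_{s\le t}\|Y_s-Y_{s-}\|^m .
\]
Choose stopping times $\sigma_j\uparrow\infty$ that reduce $\widetilde M$ and satisfy $\|Y_s\|\le j$ for $s<\sigma_j$. Then $\varphi_j(t)=\E_x[\varphi(Y_{t\wedge\sigma_j})]$ is bounded on $[0,T]$, and
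\[
\varphi_j(t)\le\varphi(x)+C(T+J)+C\int_0^t\varphi_j(s)\,ds .
\]
The lemmas of Gronwall and Fatou give (i).
\end{proof}

\begin{remark}\label{rem:moments}
\begin{itemize}
\item[(i)] In terms of the jump kernel $K$ of $Y$ we have $J=\int_0^T\E_x[\int\|\xi\|^mK(X_t,d\xi)]\,dt$. The sufficiency of (iii) is thus essentially \cite[Lemma 2.17]{ckt}; the theorem shows that (iii) is also necessary. The implication (i) $\Rightarrow$ (iv) shows that, for $m\ge2$, the definition adopted in \cite{akp} agrees with that of \cite{ckt}.
\item[(ii)] Let $n=1$ and let $f$ have degree exactly $m$. Then $f(X_T)$ is integrable if and only if (i) holds. So in dimension one \eqref{eq:formula} holds whenever its left-hand side exists. (The lower degrees are covered by Proposition~\ref{prop:two} and the theorem, applied with the degree of $f$, or $2$, in place of $m$.)
\end{itemize}
\end{remark}

\subsection{Characterization of the state spaces}

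Let $S_\infty$ be the compact set of all limits of $x_j/\|x_j\|$, where $x_j\in S$ and $\|x_j\|\to\infty$. For $f\in\Pol_k$ let $f^{[k]}$ be the homogeneous part of degree $k$ of a representative of $f$ of degree at most $k$. If $x_j/\|x_j\|\to u$ as above, then $f^{[k]}(u)=\lim_j f(x_j)/\|x_j\|^k$. Hence the values of $f^{[k]}$ on $S_\infty$ do not depend on the representative.

\begin{definition}
The set $S$ is \emph{$m$-pointed} if there is $p\in\Pol_m$ with $p\ge w^m$ on $S$.
\end{definition}

\begin{lemma}\label{lem:geom}
For $m\geq1$, the set $S$ is $m$-pointed if and only if $0\notin\operatorname{conv}\{u^{\otimes m}\,|\,u\in S_\infty\}$.
\end{lemma}

\begin{proof}
If $p\ge w^m$, then $p^{[m]}\ge1$ on $S_\infty$, and $p^{[m]}(u)$ is a linear function of $u^{\otimes m}$. So the convex hull misses $0$. Conversely, if this compact convex set misses $0$, separation gives a form $h$ of degree $m$ with $h\ge2$ on $S_\infty$. Then $h\ge w^m$ on $S$ outside a bounded set, and we can take $p=h+C$.
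\end{proof}

On an $m$-pointed set two invariant spaces suffice. The argument follows the Gronwall--Doob scheme of \cite[Theorem 2.10]{ckt}, with $p$ in place of a sum of even powers.

\begin{proposition}\label{prop:two}
Let $S$ be $m$-pointed. Suppose that $\Pol_m$ is invariant and that $\Pol_k$ is invariant for one $k$ with $1\le k<m$. Then $\E_x[\sup_{t\le T}w(X_t)^m]<\infty$ for all $x$ and $T$, and \eqref{eq:formula} holds.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:inv}(ii) with $V=\Pol_m$, the family $(w(X_\tau)^k)_\tau$ is bounded in $L^{m/k}$, hence uniformly integrable. Lemma~\ref{lem:doob} bounds the supremum, and Lemma~\ref{lem:inv}(iii) gives \eqref{eq:formula}.
\end{proof}

Our counterexamples are pure jump processes. Let $Q$ be a kernel on $S$ with $\int w(y)^mQ(x,dy)<\infty$ for every $x$, and suppose that the process with jump rates $Q$ does not explode. Then $M^f$ is a local martingale for each $f\in\Pol_m$, with
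\begin{equation}\label{eq:jump}
\G f(x)=\int\big(f(y)-f(x)\big)\,Q(x,dy).
\end{equation}
Indeed, $M^f$ is a compensated sum of jumps. It has integrable variation on bounded intervals if it is stopped when $\int(w(y)^m+w(X_t)^m)\,Q(X_t,dy)$ first exceeds $j$. These stopping times tend to infinity, because only finitely many states are visited in finite time.

The next proposition is the source of all failures of integrability. Its first step is the duality for the general moment problem due to Isii \cite{isii} and Kemperman \cite{kemp}, whose short proof we include. That a local martingale of a jump process can lose integrability after two jumps is a familiar effect; see \cite[Example 2.4]{good}. Here this has to be arranged on a prescribed set $S$ while all of Condition~\ref{cond} is kept.

\begin{proposition}\label{prop:counter}
Let $g:S\to[0,\infty)$ be a Borel function that is not bounded above by any element of $\Pol_m$. Then there is a conservative jump process on $S$, with jump rate at most one, that satisfies Condition~\ref{cond} and
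\[
\E_x[g(X_t)]=\infty\qquad\text{for all }x\in S\text{ and }t>0.
\]
\end{proposition}

\begin{proof}
Choose finitely many points of $S$ whose evaluation functionals form a basis of the dual space $\Pol_m^*$, and let $\nu$ be the uniform distribution on them. As a functional, $\nu$ is an interior point of the convex cone $\mathcal C\subseteq\Pol_m^*$ generated by the evaluations $\delta_x$, $x\in S$. For $\Lambda\in\mathcal C$ put
\[
\Phi(\Lambda)=\sup\{\mu(g)\,|\,\mu\ge0\text{ finitely supported in }S,\ \mu=\Lambda\text{ on }\Pol_m\}\in[0,\infty].
\]
This function is superadditive and positively homogeneous.

We claim that $\Phi(\nu)=\infty$. Suppose not. For $\Lambda\in\mathcal C$ and small $\varepsilon>0$ we have $\nu-\varepsilon\Lambda\in\mathcal C$, so $\varepsilon\Phi(\Lambda)\le\Phi(\nu)$. Thus $\Phi$ is finite and concave on $\mathcal C$, and it has a supergradient $q\in\Pol_m$ at the interior point $\nu$. It follows that
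\[
g(x)\le\Phi(\delta_x)\le\Phi(\nu)+q(x)-\nu(q),\qquad x\in S,
\]
contrary to the assumption on $g$.

Hence there are finitely supported measures $\mu_j$, $j\ge1$, that agree with $\nu$ on $\Pol_m$ and satisfy $\mu_j(g)\ge j$. They are probability measures since $f_0\in\Pol_m$. Choose $c_j>0$ with $\sum_jc_j=1$ and $\sum_jc_j\mu_j(w^m)<\infty$, and set $\mu=\sum_jc_j\mu_j$. Then $\mu=\nu$ on $\Pol_m$. As $g$ is unbounded on the atoms of $\mu$, there are infinitely many of them, say $y_1,y_2,\dots$. Pick integers $j(i)\ge1/\mu(\{y_i\})$ and define
\[
Q(y_i,\cdot)=\tfrac12(\mu+\mu_{j(i)}),\qquad Q(x,\cdot)=\mu\quad\text{for all other }x\in S.
\]
Let $X$ move according to the Markov kernel $Q$ at the jump times of a Poisson process of rate one. By \eqref{eq:jump},
\begin{equation}\label{eq:reset}
\G f=\nu(f)f_0-f,\qquad f\in\Pol_m,
\end{equation}
so Condition~\ref{cond} holds. On the other hand $Q(x,\cdot)\ge\mu/2$ for all $x$, and therefore
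\[
\E_x[g(X_t)]\ge\frac{t^2e^{-t}}2\,Q^2g(x)\ge\frac{t^2e^{-t}}8\sum_i\mu(\{y_i\})\,\mu_{j(i)}(g)=\infty.\qedhere
\]
\end{proof}

We can now state the main result.

\begin{theorem}\label{th:main}
Let $S\subseteq\R^n$ be closed and nonempty, and let $m\ge2$. The following are equivalent:
\begin{itemize}
\item[(i)] A Markov process on $S$ is $m$-polynomial if and only if it satisfies Condition~\ref{cond}.
\item[(ii)] $S$ is $m$-pointed.
\item[(iii)] $0\notin\operatorname{conv}\{u^{\otimes m}\,|\,u\in S_\infty\}$.
\end{itemize}
If they fail, there is a conservative process on $S$ that satisfies Condition~\ref{cond} and has $\E_x[\|X_t\|^m]=\infty$ for all $x\in S$ and $t>0$.
\end{theorem}

\begin{proof}
The equivalence of (ii) and (iii) is Lemma~\ref{lem:geom}. Proposition~\ref{prop:two} with $k=1$ gives (ii) $\Rightarrow$ (i). If (ii) fails, Proposition~\ref{prop:counter} with $g=w^m$ provides the process in the last assertion, and so (i) fails.
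\end{proof}

\begin{remark}
\begin{itemize}
\item[(i)] For even $m$ every $S$ is $m$-pointed, with $p=w^m$. This case is \cite[Theorem 2.10]{ckt}.
\item[(ii)] The operator \eqref{eq:reset} also belongs to the process that is reset to the law $\nu$ at rate one, which is $m$-polynomial. So if $S$ is not $m$-pointed, no condition on the matrix $A$ can characterize the $m$-polynomial processes. This is a different phenomenon from that found by Kallsen and Kr\"uhner \cite{kk}, whose processes share the generator and all moments but differ in law.
\end{itemize}
\end{remark}

\subsection{The moment formula on convex state spaces}

Let $m=2r+1\ge3$ be odd. Under Condition~\ref{cond} the process is always $(m-1)$-polynomial. We now determine what remains of \eqref{eq:formula} in degree $m$.

\begin{definition}
The set $S$ \emph{splits along} a linear subspace $L\subseteq\R^n$ if $S_\infty$ contains all unit vectors of $L$ and there is $\ell\in\Pol_1$ with $\ell\ge1+\dist(\cdot,L)$ on $S$.
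\end{definition}

Every closed convex set splits along its lineality space $L$, the space of directions of the lines it contains. Indeed, $S=L+S'$, where $S'=S\cap L^\perp$ is convex and contains no line. The set $S'_\infty$ lies in the recession cone of $S'$, which is pointed. So $S'$ is $1$-pointed by Lemma~\ref{lem:geom}, and this provides $\ell$. Nonconvex sets such as $\mathbb N_0^d\times\mathbb Z^{n-d}$ split as well.

Suppose that $S$ splits along $L$. If $k$ is odd and $q\in\Pol_k$ is nonnegative, then $q^{[k]}(\pm u)\ge0$ for all unit vectors $u\in L$. Hence
\begin{equation}\label{eq:odd}
q^{[k]}=0\ \text{ on }L\qquad(k\text{ odd},\ q\in\Pol_k,\ q\ge0\text{ on }S).
\end{equation}
In particular $\ell^{[1]}=0$ on $L$. For $k\ge1$ we define
\[
\V_k=\{f\in\Pol_k\,|\,f^{[k]}=0\text{ on }L\}=\{f\in\Pol_k\,|\,|f|\le C\ell w^{k-1}\text{ on $S$ for some }C\}.
\]
The two descriptions agree. A form of degree $k$ that vanishes on $L$ is bounded by $C\dist(x,L)\|x\|^{k-1}$. Conversely, $\ell(x_j)=o(\|x_j\|)$ whenever $\|x_j\|\to\infty$ and $x_j/\|x_j\|\to u\in L$. Since $\V_k$ contains $\ell\Pol_{k-1}$, the functions $|\cdot|_{\V_k}$ and $\ell w^{k-1}$ are bounded by multiples of each other.

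We need the following standard minimum principle.

\begin{lemma}\label{lem:min}
Let $f$ lie in an invariant space. If $x\in S$ satisfies $f(x)\le0$ and $f\ge f(x)$ on $S$, then $Af(x)\ge0$.
\end{lemma}

\begin{proof}
Suppose $Af(x)=-2\delta<0$, and let $\sigma=\inf\{t\,|\,Af(X_t)>-\delta\}$. Then $\sigma>0$ a.s. As $f\ge f(x)$ also at $\Delta$, we have $M^f_{t\wedge\sigma}\ge\delta(t\wedge\sigma)$. But a nonnegative local martingale starting at $0$ vanishes.
\end{proof}

\begin{theorem}\label{th:convex}
Let $m\ge3$ be odd and let $S$ split along $L$.
\begin{itemize}
\item[(i)] Let $X$ satisfy Condition~\ref{cond}, and let $f\in\Pol_m$ with $f^{[m]}=0$ on $L$. Then $f(X_t)$ is integrable, $M^f$ is a martingale, and $P_tf=e^{tA}f$ for all $t\geq0$.
\item[(ii)] Let $g:S\to[0,\infty)$ be a Borel function that is not bounded by a multiple of $\ell w^{m-1}$, for instance $g=|f|$ where $f\in\Pol_m$ and $f^{[m]}$ does not vanish on $L$. Then some process satisfying Condition~\ref{cond} has $\E_x[g(X_t)]=\infty$ for all $x\in S$ and $t>0$.
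\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{eq:odd}, every nonnegative element of $\Pol_m$ is bounded by a multiple of $\ell w^{m-1}$. So (ii) follows from Proposition~\ref{prop:counter}. To prove (i), write $m=2r+1$ and put $p=\ell w^{2r}\in\V_m$.

\emph{Step 1: $\V_m$ is invariant.} Since $f=(f+Cp)-Cp$, the space $\V_m$ is spanned by its nonnegative elements. Let $q$ be one of them, and let $u\in L$ be a unit vector. Choose $x_j\in S$ with $R_j=\|x_j\|\to\infty$ and $x_j/R_j\to u$. Fix $\varepsilon>0$. The polynomial
\[
h_j(y)=q(y)+\varepsilon R_j^{m-2}\|y-x_j\|^2
\]
attains its minimum $c_j$ over $S$ at some point $y_j$, and $0\le c_j\le q(x_j)=o(R_j^m)$. As $q\ge0$, this forces $\|y_j-x_j\|=o(R_j)$, so $y_j/R_j\to u$. Lemma~\ref{lem:min}, applied to $h_j-c_jf_0$, gives
\[
Aq(y_j)\ge-\varepsilon R_j^{m-2}\,A\big(\|\cdot-x_j\|^2\big)(y_j)+c_jAf_0(y_j).
\]
Because $\Pol_0$, $\Pol_1$ and $\Pol_2$ are invariant, $Af_0$ is constant and $|A(\|\cdot-x_j\|^2)(y_j)|\le CR_j^2$ for large $j$, with $C$ independent of $\varepsilon$. Dividing by $R_j^m$ yields $(Aq)^{[m]}(u)\ge-C\varepsilon$, and hence $(Aq)^{[m]}(u)\ge0$. The same holds for $-u$, and $m$ is odd. Thus $Aq\in\V_m$. Lemma~\ref{lem:inv}(ii) now gives
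\begin{equation}\label{eq:pbound}
P_tp\le e^{\kappa t}p .
\end{equation}

\emph{Step 2: $\V_{r+1}$ is invariant.} Fix $T>0$. By Proposition~\ref{prop:two}, applied with the even number $2r$ in place of $m$, we have $P_t=e^{tA}$ on $\Pol_{2r}$, and $\sup_{t\le T}w(X_t)^{2r}$ is integrable. The functions $P_t\ell\in\Pol_1$ are nonnegative, so they lie in $\V_1$ by \eqref{eq:odd}. For $t\le T$ they form a bounded subset of this finite-dimensional space, whence
\begin{equation}\label{eq:lbound}
P_t\ell\le C\ell,\qquad t\le T.
\end{equation}
Let $f\in\V_{r+1}$. Since $r+1\le2r$, we have $P_tf=e^{tA}f\in\Pol_{r+1}$. Moreover $|f|\le C\ell w^r=C\sqrt{\ell p}$. The Cauchy--Schwarz inequality, \eqref{eq:pbound} and \eqref{eq:lbound} give
\[
|P_tf|\le C\sqrt{P_t\ell\,P_tp}\le C\ell w^r,\qquad t\le T.
\]
So $e^{tA}f\in\V_{r+1}$, and differentiation at $t=0$ shows that $Af\in\V_{r+1}$.

\emph{Step 3: uniform integrability.} Fix $x\in S$ and let $\tau\le T$ be a stopping time. Since $\ell w^r\le Cw^{2r}$, Lemma~\ref{lem:inv}(iii) applies to $\V_{r+1}$ and to $\Pol_1$. We use \eqref{eq:reverse}, then the conditional Cauchy--Schwarz inequality, and then \eqref{eq:lbound}:
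\begin{align*}
\ell(X_\tau)p(X_\tau)&\le C\,\E_x\big[\sqrt{\ell p}\,(X_T)\,\big|\,\F_\tau\big]^2
\le C\,\E_x[\ell(X_T)\,|\,\F_\tau]\;\E_x[p(X_T)\,|\,\F_\tau]\\
&=C\,(e^{(T-\tau)A}\ell)(X_\tau)\;\E_x[p(X_T)\,|\,\F_\tau]
\le C\,\ell(X_\tau)\;\E_x[p(X_T)\,|\,\F_\tau].
\end{align*}
As $\ell\geq1$ on $S$ and $p(\Delta)=0$, we obtain $p(X_\tau)\le C\,\E_x[p(X_T)\,|\,\F_\tau]$. By \eqref{eq:pbound}, $p(X_T)$ is integrable, so the family $(p(X_\tau))_\tau$ is uniformly integrable. Lemma~\ref{lem:inv}(iii) with $V=\V_m$ completes the proof.
\end{proof}

For $S=\R^n$ we can take $\ell=1$. In that case Condition~\ref{cond} with odd $m$ guarantees the moment of order $m-1$ and nothing beyond it.

\subsection{Invariance of the top degree}

It is stressed in \cite[Remarks 2.2 and 2.11]{ckt} that the proofs there need the invariance of all lower degrees, and an example on $[0,1]$ shows that this is a genuine restriction. On the whole space it is not. The proof is a scaling argument based on Lemma~\ref{lem:min}; for generators of positivity preserving semigroups on the full polynomial ring, compare \cite{dds}.

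\begin{theorem}\label{th:top}
Let $S=\R^n$ and let $m\ge2$ be even. Then $X$ is $m$-polynomial if and only if $\Pol_m$ is invariant.
\end{theorem}

\begin{proof}
Let $\Pol_m$ be invariant. By Theorem~\ref{th:main} it suffices to show that $A$ does not raise degrees. Write $A=\sum_dA_d$, where $A_d$ maps forms of degree $k$ to forms of degree $k+d$, and to $0$ if $k+d\notin\{0,\dots,m\}$. Suppose that the largest $d$ with $A_d\ne0$ is positive, and put $B=A_d$.

By Lemma~\ref{lem:min}, the operator $A$ has the two properties
\begin{equation}\label{eq:pmp}
Af_0\le0,\qquad Af(x)\ge0\quad\text{whenever }f\in\Pol_m,\ f\ge0,\ f(x)=0 .
\end{equation}
Let $U_sf(x)=f(sx)$ for $s\ne0$. The operators $U_sAU_s^{-1}=\sum_js^jA_j$ also satisfy \eqref{eq:pmp}. Dividing by $|s|^d$ and letting $s\to\pm\infty$, we see that $B$ and $(-1)^dB$ satisfy \eqref{eq:pmp}.

Fix $x\ne0$ and consider the polynomial
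\[
F(y)=\|x\|^m-m\,(x\cdot y)\,\|y\|^{m-2}+(m-1)\|y\|^m .
\]
It equals $\varphi(x)-\varphi(y)-\nabla\varphi(y)\cdot(x-y)$ for $\varphi=\|\cdot\|^m$. Thus $F(x)=0$ and, by Taylor's formula,
\[
F(y)\ge m\|x-y\|^2\int_0^1(1-s)\|y+s(x-y)\|^{m-2}ds\ge c\,\|x-y\|^2(\|x\|+\|y\|)^{m-2}.
\]
Here $c>0$, because the integral is continuous, homogeneous of degree $m-2$, and positive for $(x,y)\neq(0,0)$.

We claim that $BF(x)=Bf_0(x)=0$. If $d$ is odd, this follows from \eqref{eq:pmp} for $B$ and $-B$. If $d$ is even, then $d\ge2$, and $B$ annihilates the forms of degrees $m-1$ and $m$. So $0\le BF(x)=\|x\|^mBf_0(x)\le0$, which proves the claim.

Now let $f\in\Pol_m$ satisfy $f(x)=0$ and $\nabla f(x)=0$. Then $|f(y)|\le C(\|y-x\|^2+\|y-x\|^m)\le CF(y)$. Applying \eqref{eq:pmp} to $CF\pm f$ gives $Bf(x)=0$. Together with $Bf_0(x)=0$ this means that
\[
Bf(x)=\sum_{i=1}^nBf_i(x)\,\partial_if(x)\qquad\text{for all }f\in\Pol_m,\ x\ne0 .
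\]
Since $d\ge1$, we have $0=B(f_i^m)=mf_i^{m-1}Bf_i$. Hence $Bf_i=0$ for all $i$, and $B=0$, a contradiction. The converse implication is \cite[Theorem 2.7]{ckt}.
\end{proof}

\section{Examples}\label{sec:ex}

Our first example shows that a failure of \eqref{eq:formula} need not be visible as a divergent integral. It also shows that the growth condition $\int\|\xi\|^mK(x,d\xi)\le C(1+\|x\|^m)$ of \cite[Theorem 2.15]{ckt} cannot be relaxed by any unbounded factor. Strictness of the local martingale is detected by the explosion of an $h$-transformed process, a known device; see \cite{kr} and \cite[Theorem 1.5]{good}. The work lies in making the generator preserve all degrees up to $m$ at the same time.

\begin{example}[A finite but incorrect moment]\label{ex:wrong}
Let $m\ge3$ be odd, identify $\R^2$ with $\mathbb C$, and put $h(z)=\operatorname{Im}z^m$. Let $S=\R^2$ or $S=\{h\ge0\}$, and let $\omega:\R_+\to[1,\infty)$ satisfy $\limsup_{s\to\infty}\omega(s)=\infty$. There is a conservative jump process on $S$ with the following properties:
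\begin{itemize}
\item[(a)] Condition~\ref{cond} holds, and $Ah=-h$.
\item[(b)] The jump kernel satisfies $\int\|\xi\|^mK(z,d\xi)\le C\omega(\|z\|)\,w(z)^m$.
\item[(c)] The variable $h(X_t)$ is integrable for every starting point, but for some $z\in S$ and all $t>0$
\[
0<\E_z[h(X_t)]<e^{-t}h(z)=(e^{tA}h)(z).
\]
\end{itemize}
\end{example}

\begin{proof}
The set $\Gamma=\{h=0\}$ is a union of $m$ distinct lines through $0$. An element of $\Pol_m$ that vanishes on $\Gamma$ is therefore a multiple of $h$. Hence there is a finite set $\Gamma_0=-\Gamma_0\subset\Gamma$ whose evaluations span $h^\perp=\{\Lambda\in\Pol_m^*\,|\,\Lambda(h)=0\}$. Let $\nu$ be the uniform distribution on $\Gamma_0$. Every functional in $h^\perp$ close enough to $\nu$ is given by a positive measure on $\Gamma_0$.

Let $\nu_z$ be the image of $\nu$ under $y\mapsto w(z)y$, and put
\[
Af(z)=\nu_z(f)-f(z).
\]
If $f$ is a form of degree $k$, then $\nu_z(f)=w(z)^k\nu(f)$. This is zero for odd $k$ and a polynomial of degree at most $k$ for even $k$. So $A$ preserves each $\Pol_k$, and $Ah=-h$. We shall change the rates $\nu_z$ along a sequence of points without changing $A$.

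Choose $R_j\ge1$, $j\geq1$, with $\omega(R_j)\ge2^j$ and $q_j:=R_{j+1}/R_j\ge4^j$. Set
\[
z_j=R_j\exp(\mathrm i\,4^{-j}/m),\qquad h_j=h(z_j)=R_j^m\sin(4^{-j})>0,\qquad a_j=\frac{2^jh_j}{h_{j+1}-2h_j}.
\]
Since $h_{j+1}/h_j\ge q_j^m/4\ge16$, we have $0<a_j\le8\cdot2^jq_j^{-m}$. Define
\[
\Lambda_j(f)=2^j\big(f(R_j)-f(z_j)\big)+a_j\big(f(z_{j+1})+f(-R_{j+1})-2f(z_j)\big).
\]
Then $\Lambda_j(f_0)=0$, and $\Lambda_j(h)=0$ by the choice of $a_j$.

Let $f$ be a monomial of degree $k\le m$. The first term of $\Lambda_j(f)$ is $O(2^{-j}R_j^k)$, because $|z_j-R_j|\le4^{-j}R_j$. For $k<m$ the second term is $O(2^jq_j^{k-m}R_j^k)=O(2^{-j}R_j^k)$. For $k=m$ the monomial is odd, so $f(z_{j+1})+f(-R_{j+1})=O(4^{-j}R_{j+1}^m)$, and the second term is again $O(2^{-j}R_j^m)$. Thus the functionals $f\mapsto\Lambda_j(f(\cdot/w(z_j)))$ lie in $h^\perp$ and tend to $0$. For all $j$ from some $j_0$ on, there is consequently a probability measure $\mu_j$ on $w(z_j)\Gamma_0$ with $\mu_j=\nu_{z_j}-\Lambda_j$ on $\Pol_m$.

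Define jump rates by
\[
Q(z_j,\cdot)=\mu_j+2^j\delta_{R_j}+a_j(\delta_{z_{j+1}}+\delta_{-R_{j+1}})\quad(j\ge j_0),\qquad Q(z,\cdot)=\nu_z\quad\text{otherwise}.
\]
Every jump leads into $\Gamma$, except those from $z_j$ to $z_{j+1}$, which are chosen with probability at most $1/2$. On $\Gamma$ the total rate is one. Hence the process does not explode. By \eqref{eq:jump} its generator on $\Pol_m$ is $A$, which proves (a). The $m$-th absolute jump moment is at most $C2^jw(z_j)^m$ at $z_j$ and at most $Cw(z)^m$ elsewhere, which proves (b).

If $z$ is not one of the points $z_j$, $j\geq j_0$, then $h(X_t)$ is bounded under $\PP_z$. Now start at $z_j$ with $j\ge j_0$. Put $\beta_k=2^k+2a_k$. The total rate at $z_k$ is $1+\beta_k$, and $a_kh_{k+1}=\beta_kh_k$. Therefore the functions
\[
u_k(t)=e^t\,\frac{h_k}{h_j}\,\PP_{z_j}[X_t=z_k],\qquad k\ge j,
\]
satisfy $u_j(t)=e^{-\beta_jt}$ and $u_{k+1}'=\beta_ku_k-\beta_{k+1}u_{k+1}$ with $u_{k+1}(0)=0$. These are the transition probabilities of a pure birth process with rates $\beta_k$. Its explosion time $\zeta$ is a sum of independent exponential variables with rates $\beta_k\ge2^k$, so $0<\PP[\zeta>t]<1$ for every $t>0$. Since $h=0$ on $\Gamma$,
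\[
\E_{z_j}[h(X_t)]=e^{-t}h_j\sum_{k\ge j}u_k(t)=e^{-t}h_j\,\PP[\zeta>t],
\]
and (c) follows.
\end{proof}

On $S=\{h\geq0\}$ the polynomial $h$ is nonnegative. By \eqref{eq:odd} and Theorem~\ref{th:convex}, formula \eqref{eq:formula} holds for all nonnegative polynomials when $S$ splits. So the splitting hypothesis cannot be dropped from that statement.

\begin{example}[Unions of rays]
Let $N\geq 3$ be odd, and let $S\subset\mathbb C$ be the union of the rays from $0$ through the $N$-th roots of unity. For odd $m$, this set is $m$-pointed if and only if $m\ge N$. Indeed, for $m\ge N$ the form $|z|^{m-N}\operatorname{Re}z^N$ equals $1$ on $S_\infty$. For odd $m<N$, every monomial $z^a\bar z^b$ with $a+b=m$ sums to zero over $S_\infty$, since $0<|a-b|<N$. So every odd threshold occurs, although the convex hull of $S$ is always the plane.
\end{example}

\begin{example}[Inverse squared Bessel processes]\label{ex:bessel}
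Let $m\ge1$, and let $Z=\|W\|^{-2}$ for a Brownian motion $W$ in $\R^{2m+2}$ with $W_0\neq0$. We regard $Z$ as a process on $\R_+$ for which $0$ is absorbing. It\^o's formula gives
\[
\G x^k=2k(k-m)\,x^{k+1},
\]
so $\Pol_0$ and $\Pol_m$ are invariant. The function $x\mapsto\E_x[Z_t^m]$ is bounded for $t>0$, because $\|y\|^{-2m}$ is integrable near $0$ in $\R^{2m+2}$ and the heat kernel is bounded. It vanishes at $0$ and is positive elsewhere, so it is not a polynomial. Hence Theorem~\ref{th:top} fails on $\R_+$, and $k=0$ is not allowed in Proposition~\ref{prop:two}.
\end{example}

The last example, a variant of the one in \cite[Remark 2.11]{ckt}, lets us cover all orders on convex sets.

\begin{corollary}\label{cor:convex}
Let $S$ be closed and convex, and let $m\ge1$. Condition~\ref{cond} characterizes the $m$-polynomial processes on $S$ in exactly the following cases:
\begin{itemize}
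\item[(i)] $m$ is even;
\item[(ii)] $m\ge3$ is odd and $S$ contains no line;
\item[(iii)] $m=1$ and $S$ is bounded.
\end{itemize}
\end{corollary}

\begin{proof}
For $m\ge2$ this follows from Theorems~\ref{th:main} and~\ref{th:convex}. Let $m=1$. If $S$ is bounded, Lemma~\ref{lem:inv}(iii) applies. Otherwise $S$ contains a ray $x_0+\R_+v$ with $v\neq0$. On this ray let $X$ move as $x_0+Zv$, with $Z$ from Example~\ref{ex:bessel} for $m=1$. Off the ray let it stand still. At an independent exponential time of rate one, send it to $x_0$, where it stays. Then $\G f=f(x_0)f_0-f$ on $\Pol_1$, so Condition~\ref{cond} holds. But $\E_{x_0+zv}[X_t]=x_0+e^{-t}\E_z[Z_t]\,v$ is not affine in $z$.
\end{proof}

\begin{remark}
We do not classify the nonconvex state spaces for $m=1$. No criterion in terms of $S_\infty$ can do so. On the parabola $\{(x,x^2)\,|\,x\in\R\}$, Condition~\ref{cond} with $m=1$ is sufficient, by Theorem~\ref{th:top} for $n=1$ and $m=2$. On the half with $x\ge0$ it is not, by Example~\ref{ex:bessel} for $m=2$. Both sets have $S_\infty=\{(0,1)\}$.
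\end{remark}

\section{Applications}\label{sec:app}

\subsection{Moments of factor models}

Models for positive prices, intensities or covariance matrices live on convex sets that contain no line. By Corollary~\ref{cor:convex}, their moments of any order $m\ge2$ can be computed from \eqref{eq:formula} as soon as Condition~\ref{cond} has been checked. No estimate of absolute jump moments is needed.

On the state space $\R_+^d\times\R^{n-d}$ we have $L=\{0\}\times\R^{n-d}$. For odd $m\geq3$, Theorem~\ref{th:convex} gives \eqref{eq:formula} for every monomial of degree $m$ that involves at least one of the first $d$ coordinates. For each of the remaining monomials of degree $m$ there is a model in which the expectation does not exist. By Theorem~\ref{th:moments}, the one further condition needed to obtain all of them is the finiteness of the $m$-th absolute moment.

\subsection{Control variates}

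In \cite[Section 4.3]{ckt}, the variable $f(X_T)-(e^{TA}f)(x)$ serves as a control variate in Monte Carlo pricing. The resulting estimator is unbiased exactly when \eqref{eq:formula} holds for $f$. Example~\ref{ex:wrong} shows that, for odd degree, it can be integrable and still biased even though the generator preserves all degrees involved. Theorems~\ref{th:moments}, \ref{th:main} and~\ref{th:convex} give conditions on the process, the state space and the polynomial, respectively, each of which excludes this.

\end{document}
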